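\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{Def}{Definition}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Exm}[Thm]{Example}
\newtheorem{Rmk}[Thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\FP}{\mathsf{FP}}
\newcommand{\FPLOG}{\mathsf{FPLOG}}
\newcommand{\SP}{\#\mathsf{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\mfa}{\mathfrak{A}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\can}{\mathrm{can}}
\newcommand{\pos}{\mathrm{pos}}
\newcommand{\ngt}{\mathrm{neg}}

\title{Weighted Complexity Classes on Unordered Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fagin's theorem holds on unordered structures because an order can be guessed. Its weighted version, due to Badia, Droste, Noguera and Paul, holds for every semiring on ordered structures, but a sum over all guessed orders multiplies every value by $n!$. We determine what it takes to remove the order. The weighted class $\NP[S]$ has a logic in Gurevich's sense for every finitely generated semiring $S$ if and only if canonical forms of graphs can be computed by an unambiguous polynomial-time machine. The same condition is equivalent to the existence of a logic for $\SP$ relative to every oracle.

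We also identify the semirings that escape this condition. If $1=2a+3b$ has a solution in $S$, then $\NP[S]$ has a logic unconditionally. For commutative $S$ this equation is the exact boundary: when it has no solution, logics for all semirings over $S$ exist precisely when unambiguous canonization is possible. Logics for $\NP[S]$ itself, relative to all oracles, then yield unambiguous canonization with polynomial advice, and without advice if addition is cancellative.
\end{abstract}

\section{Introduction}

The central open problem of descriptive complexity concerns order. Chandra and Harel~\cite{CH} asked for an effective syntax for the polynomial-time properties of unordered structures, and Gurevich~\cite{Gur} conjectured that none exists. For $\NP$ the difficulty does not arise: existential second-order logic can quantify over an order, so Fagin's theorem~\cite{Fagin} holds on all finite structures. For $\mathsf P$, a polynomial-time canonical form for graphs would give a logic, and the converse is a well-known question~\cite{Grohe}.

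Weighted Turing machines attach values from a semiring $S$ to their transitions~\cite{DHM,Kos}. The resulting polynomial-time class $\NP[S]$ specializes to $\NP$, $\SP$, $\mathsf{GapP}$, $\oplus\mathsf P$ and several optimization classes. Badia, Droste, Noguera and Paul~\cite{BDNP} proved that weighted existential second-order logic captures $\NP[S]$ on ordered structures, for every $S$. They removed the order when $S$ is idempotent and commutative, by summing over all orders. In general this sum returns $n!$ times the intended value. So the order problem reappears for nondeterministic classes as soon as computations are counted, and in particular for $\SP$.

We ask for which semirings the order can be removed by \emph{any} logic. The answer involves one algebraic condition and one algorithmic condition. A semiring is \emph{weakly divisible} if $1=2a+3b$ for some of its elements $a,b$. Graphs have an \emph{unambiguous canonization} if some nondeterministic polynomial-time machine has exactly one accepting computation on each graph, and this computation prints a canonical form.

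\medskip
\noindent{\bf Our contribution.} We prove the following for finitely generated semirings.
\begin{itemize}
\item The class $\NP[T]$ has a logic for all semirings $T$ over $S$ if and only if graphs have a canonical form with weights in $S$ (Theorem~\ref{thm:canon}).
\item Such a canonical form exists whenever $S$ is weakly divisible. For every other commutative $S$, it exists if and only if graphs have an unambiguous canonization (Theorem~\ref{thm:dich}).
\item The same boundary governs $\NP[S]$ itself relative to oracles. This is exact for cancellative commutative semirings, and holds up to polynomial advice for all commutative semirings (Theorem~\ref{thm:oracle}).
\item In particular, $\SP$ has a logic relative to every oracle if and only if graphs have an unambiguous canonization (Corollary~\ref{cor:sharp}).
\end{itemize}
The implications from logics to canonization assume nothing about the syntax of the logic. They do not even require that a time bound be computable from a sentence. We do not decide whether $\SP$ has a logic without an oracle. We show that any relativizing construction of one would put graph isomorphism in $\mathsf{UP}\cap\mathsf{coUP}$.

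\medskip
\noindent{\bf Related work.} The characterizations of counting classes in~\cite{SST,AMR} assume an order. The Fagin theorem for semiring Turing machines in~\cite{BDEKNP} also assumes one, except for idempotent commutative semirings. Dawar~\cite{Dawar} and Dahan and Dawar~\cite{DD} study relativized versions of Gurevich's conjectures and their connection with canonical labeling. Logics without computable time bounds are studied in~\cite{NRV,CF}.

The closest positive result is due to Goenka and Thakkar~\cite{GT}. They count the cosets of a Sylow $p$-subgroup of the symmetric group, canonize within each coset by the algorithm of Babai and Luks~\cite{BL}, and obtain a canonical form from a $\mathsf{Mod}_p\mathsf P$ oracle. Theorem~\ref{thm:dich}(i) uses this idea. What we add there is a combination of all primes with nonnegative coefficients, which needs only weak divisibility.

Our diagonalizations follow the pattern used for semantic classes by Hartmanis and Hemachandra~\cite{HH}. The comparison of one witness with two witnesses in Theorem~\ref{thm:oracle} is in the spirit of the work on relativizing closure properties of $\SP$~\cite{HVW,IP}.

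\section{Semirings and weighted Turing machines}

Semirings have elements $0$ and $1$ and need not be commutative. \emph{All semirings are finitely generated} unless we say otherwise. An \emph{$S$-semiring} is a semiring $T$ together with a homomorphism $S\to T$. Every semiring is an $\N$-semiring. We call $S$ \emph{cancellative} if $s+r=s'+r$ implies $s=s'$. An element $s$ is a \emph{summand} of $s'$ if $s+r=s'$ for some $r\in S$.

\begin{Def}[Weak divisibility]
A semiring $S$ is \emph{weakly divisible} if $1=2a+3b$ for some $a,b\in S$.
\end{Def}

We borrow the term from the theory of commutative monoids (cf.~\cite{AGPS}). The condition says that $1$ is a sum in which every term occurs at least twice.

\begin{Exm}
Rings are weakly divisible, with $a=-1$ and $b=1$. So are idempotent semirings, with $a=1$ and $b=0$. So is the semiring $\N[\frac12]$ of nonnegative dyadic rationals, with $a=\frac12$ and $b=0$. The semirings $\N$, $\N[x]$, $\N[\sqrt2]$ and $\N\cup\{\infty\}$ are not weakly divisible. Neither is $\{0,1,2\}$ with the operations of $\N$ truncated at $2$.
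\end{Exm}

A \emph{weighted Turing machine} over $S$ is a nondeterministic machine with a weight in $S$ on each transition. The weight of a computation is the product of the weights of its transitions, in order. The value $\|M\|(w)$ is the sum of the weights of the accepting computations on $w$. The class $\NP[S]$ consists of the functions $\|M\|$ for polynomial-time machines $M$. With an oracle $A$ we obtain $\NP^A[S]$. Thus $\NP^A[\N]=\SP^A$.

We fix a finite generating set of $S$ containing $0$ and $1$, and use only its elements as weights. This loses nothing, since a sum of products of generators can be simulated by a bounded branching computation. Machines therefore have finite descriptions, and these can be translated effectively between generating sets.

The classes $\FP[S]$ and $\FPLOG[S]$ are as in~\cite{BDNP}. A deterministic machine, working in polynomial time or logarithmic space respectively, prints a term over the generators with boundedly many alternations of sums and products. The result is the value of that term.

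\section{Weighted logics without order}

Structures are finite, nonempty and relational. A machine receives a structure on $[n]=\{1,\dots,n\}$ through the tables of its relations. A function on such structures is \emph{invariant} if it agrees on isomorphic structures. A \emph{graph} is a structure with one binary relation. We write $\G_n$ for the set of graphs on $[n]$, and identify each of them with its adjacency string of length $n^2$.

The next definition is Gurevich's~\cite{Gur}, with semiring values in place of truth values.

\begin{Def}[Logic for a weighted class]
A \emph{logic for $\NP^A[S]$} provides, for each vocabulary, a decidable set of sentences $\varphi$, each with an invariant function $\sem\varphi$ from structures to $S$, such that:
\begin{itemize}
\item[(1)] an algorithm computes from $\varphi$ a machine $M_\varphi$ and a polynomial $p_\varphi$ such that $M_\varphi$, with oracle $A$, computes $\sem\varphi$ in time $p_\varphi$;
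\item[(2)] every invariant function in $\NP^A[S]$ equals some $\sem\varphi$.
\end{itemize}
In a \emph{weak logic}, the polynomial $p_\varphi$ must exist but need not be computed. Logics for $\FP[S]$ and $\FPLOG[S]$ are defined in the same way, using the machines of those classes.
\end{Def}

A \emph{canonical form} is an invariant map $c$ on graphs with $c(G)\cong G$. Its weighted analogue spreads a total weight of $1$ over the copies of $G$.

\begin{Def}[Weighted canonization]
An \emph{$S$-valued canonization} is a polynomial-time weighted machine over $S$ whose accepting computations print graphs, subject to two conditions. Let $\mu(G,H)$ be the sum of the weights of the accepting computations on $G$ that print $H$.
\begin{itemize}
\item[(1)] If $G\cong G'$, then $\mu(G,H)=\mu(G',H)$ for all $H$.
\item[(2)] For every isomorphism class $O$, the sum $\sum_{H\in O}\mu(G,H)$ is $1$ if $G\in O$, and $0$ otherwise.
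\end{itemize}
\end{Def}

An unambiguous canonization, with all weights $1$, is an $S$-valued canonization for every $S$. It places graph isomorphism in $\mathsf{UP}\cap\mathsf{coUP}$: compute both canonical forms and compare them. We also consider unambiguous canonization \emph{with advice}, where the machine is given a string of polynomial length that depends only on $n$. We know of no unambiguous canonization, even with advice. Canonical forms can be computed in quasipolynomial time~\cite{Babai}.

\section{Logical characterizations on unordered structures}

We now state the results and indicate the main ideas. Full proofs are in the appendix.

\begin{Thm}[Logics and weighted canonization]\label{thm:canon}
For every semiring $S$, the following are equivalent.
\begin{itemize}
\item[(i)] Graphs have an $S$-valued canonization.
\item[(ii)] $\NP^A[T]$ has a logic for every $S$-semiring $T$ and every oracle $A$.
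\item[(iii)] $\NP[T]$ has a weak logic for every $S$-semiring $T$.
\end{itemize}
If $S$ has a decidable word problem, then (iii) may be restricted to semirings $T$ with a decidable word problem.
\end{Thm}

Given $\mu$, we evaluate a machine on the copies of the input and take the $\mu$-weighted sum. For the converse, we build a semiring in which graphs occur as elements and isomorphic graphs are identified. If a proposed logic ever depends on one of these identifications, we withhold it. A surviving logic must name the class of $G$ in a way that does not depend on the labeling of $G$.

\begin{Thm}[Dichotomy]\label{thm:dich}
Let $S$ be a semiring.
\begin{itemize}
\item[(i)] If $S$ is weakly divisible, then graphs have an $S$-valued canonization.
\item[(ii)] If $S$ is commutative and not weakly divisible, then graphs have an $S$-valued canonization if and only if they have an unambiguous canonization.
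\end{itemize}
\end{Thm}

For (i), the indices of the Sylow subgroups of the symmetric group have greatest common divisor $1$. Every large integer is therefore a nonnegative combination of them. Weak divisibility writes $1$ as a sum in which all multiplicities are large. For (ii), we show that the failure of weak divisibility gives a consistent way to select one term from every sum that equals $1$. This selects one computation.

\begin{Cor}
The following classes have logics on all finite structures, relative to every oracle:
\begin{itemize}
\item[(1)] $\NP[S]$ for every ring $S$, including the classes obtained from $\Z$ and $\Z_q$;
\item[(2)] $\NP[S]$ for every idempotent semiring $S$, commutative or not;
\item[(3)] $\NP[\N[\frac12]]$, which contains the acceptance probabilities of probabilistic polynomial-time machines.
\end{itemize}
\end{Cor}

\begin{Rmk}
Without an oracle, these logics can keep the syntax of~\cite{BDNP}. Take a weighted existential second-order sentence $\varphi$ that may mention an order, and give it the value $\sum_H\mu(G,H)\cdot\sem\varphi(H,<)$ on an unordered graph $G$. The translations between sentences and machines in~\cite{BDNP} are effective, so this is a logic for $\NP[S]$. If semiring elements are allowed as constants, the same construction applies to weakly divisible semirings that are not finitely generated.
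\end{Rmk}

The semiring $T$ in the proof of Theorem~\ref{thm:canon} is built by diagonalization. The next result keeps the semiring fixed and varies an oracle instead.

\begin{Thm}[Relativized dichotomy]\label{thm:oracle}
Let $S$ be commutative and not weakly divisible. Suppose that $\NP^A[S]$ has a weak logic for every oracle $A$.
\begin{itemize}
\item[(i)] Graphs have an unambiguous canonization with advice.
\item[(ii)] If $S$ is cancellative, then graphs have an unambiguous canonization.
\end{itemize}
If $S$ has a decidable word problem, it suffices to assume the hypothesis for decidable oracles.
\end{Thm}

The oracle assigns witnesses to labeled graphs. From the logic we obtain a machine that is always invariant, and that counts the witnesses of its input whenever isomorphic graphs have equally many. If every graph has one random witness, the machine almost always finds a canonical set of witnesses. This gives (i).

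For (ii), we compare one witness per graph with two. The value only doubles, so most of the weight lies on computations that find a single witness. Almost all such witnesses belong to one copy of the input, and a small explicit family of oracles identifies that copy.

Together the three theorems give the classification.

\begin{Cor}\label{cor:main}
For a commutative semiring $S$, the following are equivalent.
\begin{itemize}
\item[(1)] $S$ is weakly divisible, or graphs have an unambiguous canonization.
\item[(2)] $\NP[T]$ has a logic for every $S$-semiring $T$.
\end{itemize}
If $S$ is cancellative, they are also equivalent to:
\begin{itemize}
\item[(3)] $\NP^A[S]$ has a logic for every oracle $A$.
\end{itemize}
In (2) and (3), ``logic'' may be replaced by ``weak logic''.
\end{Cor}

\begin{Cor}[Order-free weighted Fagin theorems and $\SP$]\label{cor:sharp}
The following are equivalent.
\begin{itemize}
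\item[(1)] Graphs have an unambiguous canonization.
\item[(2)] $\NP[T]$ has a logic for every semiring $T$.
\item[(3)] $\SP^A$ has a logic for every oracle $A$.
\item[(4)] $\SP^A$ has a weak logic for every decidable oracle $A$.
\end{itemize}
\end{Cor}

The semiring construction also applies to the deterministic classes of~\cite{BDNP}.

\begin{Thm}\label{thm:det}
The class $\FP[T]$ has a logic for every semiring $T$ if and only if graphs have a polynomial-time canonical form. The same holds for $\FPLOG[T]$ and logarithmic space.
\end{Thm}

Graph isomorphism is hard for $\mathsf{NL}$ under logarithmic-space reductions~\cite{Toran}. Hence, unless $\mathsf L=\mathsf{NL}$, there is a semiring $T$ for which $\FPLOG[T]$ has no logic.

\section{Conclusions and further work}

Idempotency is one instance of the property that allows the order to be removed from the weighted Fagin theorem, namely weak divisibility. For the remaining commutative semirings, removing the order in a way that survives a change of weights is the same problem as unambiguous graph canonization. For cancellative ones, so is removing it in a way that survives a change of oracle.

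Two questions remain. The first is whether $\SP$ has a logic without an oracle. A negative answer would imply $\mathsf P\neq\NP$, since $\mathsf P=\NP$ gives a polynomial-time canonical form. A positive answer needs either an unambiguous canonization or an argument that does not relativize. The second is whether the advice in Theorem~\ref{thm:oracle}(i) can be removed. The first case to consider is $\N$ truncated at $2$.

\appendix
\section{Appendix}

We fix an effective list $E_0,E_1,\dots$ of all programs that enumerate descriptions of machines. Consider a weak logic for a class. Running through its sentences about graphs gives a program $E_e$ with two properties. Every machine listed by $E_e$ runs in polynomial time and is invariant, and every invariant graph function in the class is computed by a listed machine. We say that $E_e$ \emph{presents} the class.

\subsection{Proof of Theorem~\ref{thm:canon}}

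\paragraph{From (i) to (ii).}
Fix a vocabulary with symbols $R_1,\dots,R_q$. We use the standard coding of structures by graphs. The graph $\kappa(\mfa)$ has a vertex with a loop for each element of $\mfa$. For each tuple $(a_1,\dots,a_r)\in R_j$ it has a directed path on $j+r$ new vertices, whose last $r$ vertices have edges to $a_1,\dots,a_r$ respectively. A map $\delta$ decodes graphs of this shape, and sends all other graphs to a fixed structure. Both maps preserve isomorphism and are computable in logarithmic space, and $\delta(\kappa(\mfa))\cong\mfa$.

Let $\mu$ be an $S$-valued canonization, with its weights mapped into $T$. As sentences we take all oracle machines $M$ over $T$ that carry a polynomial clock. Define
\[
 \sem M(\mfa)=\sum_H\mu(\kappa(\mfa),H)\cdot\|M^A\|(\delta(H)).
\]
This function is invariant by condition (1) on $\mu$. It is computed by running the canonization and then $M$, so a machine and a time bound are obtained effectively.

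If $\|M^A\|$ is invariant, then $H\mapsto\|M^A\|(\delta(H))$ is constant on isomorphism classes. Condition (2) on $\mu$ then gives $\sem M=\|M^A\|$. So this is a logic for $\NP^A[T]$.

The implication from (ii) to (iii) is immediate.

\paragraph{From (iii) to (i).}
Let $\Sigma=\{\mathtt 0,\mathtt 1,\#,\triangleleft,\triangleright\}$. For $e\in\N$ and a graph $H$, put
\[
 u_e(H)=\triangleleft\,\mathtt 1^e\,\#\,H\,\triangleright\ \in\Sigma^* .
\]
Consider machines whose weights are generators of $S$ or letters of $\Sigma$. We can evaluate such a machine $L$ in the semiring $S\langle\Sigma\rangle$ of finite formal sums of words with coefficients in $S$. Write $\lambda_L(G,w)$ for the coefficient of the word $w$ in its value on $G$.

Call a pair $(e,n)$ \emph{spoiled} if, within $n$ steps, $E_e$ lists a machine $L$ with the following two properties.
\begin{itemize}
\item All computations of $L$ on graphs in $\G_n$ have at most $2^n$ steps.
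\item There are $G,G',H\in\G_n$ with $G\cong G'$ and $\lambda_L(G,u_e(H))\neq\lambda_L(G',u_e(H))$.
\end{itemize}
Let $D$ be the quotient of the monoid $\Sigma^*$ by the relations
\[
 u_e(H)=u_e(H')\qquad\text{for $H\cong H'$ in $\G_n$ with $(e,n)$ not spoiled.}
\]
Let $T=S[D]$ be the monoid semiring. It is an $S$-semiring, generated by the generators of $S$ and by $\Sigma$. The value of a machine in $T$ is the image of its value in $S\langle\Sigma\rangle$.

No word $u_e(H)$ has another word of this form as a factor. So for $H\in\G_n$, the class of $u_e(H)$ in $D$ is a singleton if $(e,n)$ is spoiled, and is $\{u_e(H'):H'\cong H\}$ otherwise. If $S$ has a decidable word problem, then being spoiled is decidable. Since the relations preserve length, $T$ then has a decidable word problem too.

Suppose that $E_e$ presents $\NP[T]$. No pair $(e,n)$ is spoiled. Otherwise the machine $L$ that spoils it would have different coefficients at the singleton class of $u_e(H)$ on $G$ and on $G'$, and would not be invariant over $T$.

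It follows that $G\mapsto u_e(G)$ is an invariant function into $T$. It belongs to $\NP[T]$, so some listed machine $L$ computes it. Comparing coefficients in $T$, we get for all $G\in\G_n$ and all classes $O\subseteq\G_n$
\[
 \sum_{H\in O}\lambda_L(G,u_e(H))=\begin{cases}1&\text{if }G\in O,\\0&\text{otherwise.}\end{cases}
\]
For all large $n$, the machine $L$ is listed within $n$ steps and runs for at most $2^n$ steps. As $(e,n)$ is not spoiled, $\lambda_L(G,u_e(H))$ depends only on $H$ and on the isomorphism class of $G$.

Now simulate $L$, keeping its weights from $S$ and recording its letter weights on a tape. Accept and print $H$ if $L$ accepts and the recorded word is $u_e(H)$ with $H\in\G_n$. This machine has $\mu(G,H)=\lambda_L(G,u_e(H))$ for $H\in\G_n$. For the finitely many remaining $n$, print the lexicographically least copy of $G$ with weight $1$. The result is an $S$-valued canonization.\qed

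\subsection{Selecting a term from a sum}

The next lemma holds for arbitrary semirings, with no assumption of commutativity or finite generation.

\begin{Lem}\label{lem:J}
If $S$ is not weakly divisible, there is a set $J\subseteq S$ such that:
\begin{itemize}
\item[(a)] $0\in J$ and $1\notin J$;
\item[(b)] $x+y\in J$ if and only if $x\in J$ and $y\in J$;
\item[(c)] if $x+y=1$, then $x\in J$ or $y\in J$.
\end{itemize}
\end{Lem}

\begin{proof}
Let $I=\{2a+3b:a,b\in S\}$. This set is closed under addition and under multiplication by elements of $S$ on either side. It contains $ks$ for all $s\in S$ and all integers $k\geq2$. By hypothesis $1\notin I$.

By Zorn's lemma, there is a maximal additive submonoid $J$ such that $1+j\notin I$ for all $j\in J$. By maximality, for every $z\notin J$ there are $j\in J$ and $K\geq1$ with $1+j+Kz\in I$. Since $1+1\in I$, statement (a) holds.

For (b), suppose that $x+y\in J$ and $x\notin J$. Choose $j$ and $K$ with $1+j+Kx\in I$. Adding $2Kx+3Ky$ gives $1+j+3K(x+y)\in I$, a contradiction.

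For (c), suppose that $x+y=1$ and $x,y\notin J$. Choose $j_1,j_2\in J$ and $K_1,K_2\geq1$ with $1+j_1+K_1x\in I$ and $1+j_2+K_2y\in I$. Put $j=3j_1+3j_2$ and $K=K_1+K_2+2$. Adding elements of $I$, we get
\[
 1+j+Kx\in I\qquad\text{and}\qquad 1+j+Ky\in I.
\]
Inserting $x+y$ in the middle of a monomial gives
\begin{equation}\label{eq:insert}
 x^iy^k=x^{i+1}y^k+x^iy^{k+1}.
\end{equation}
By induction, $1=\sum_{i=0}^N\binom Nix^{N-i}y^i$ for every $N$, even if $x$ and $y$ do not commute. Take $N=K+2$. Apply~\eqref{eq:insert} to $K$ of the $N$ copies of $x^{N-1}y$, and to $K$ of the $N$ copies of $xy^{N-1}$. We obtain
\[
 1=x^N+Kx^Ny+y^N+Kxy^N+d,
\]
where every term of $d$ has multiplicity at least $2$. Thus $d\in I$, and
\[
 1+x^Nj+jy^N=x^N(1+j+Ky)+(1+j+Kx)y^N+d\in I.
\]
But $x^N$ and $y^N$ are summands of $1$, so $x^Nj$ and $jy^N$ are summands of $j$. They lie in $J$ by (b). This contradicts the choice of $J$.
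\end{proof}

Fix such a set $J$. Call an element \emph{live} if it is a summand of $1$ and does not belong to $J$.

\begin{Lem}\label{lem:live}
The live elements have the following properties.
\begin{itemize}
\item[(a)] If $s_1+\dots+s_k=1$, then exactly one $s_i$ is live. If $s_1+\dots+s_k=0$, then none is.
\item[(b)] If $S$ is cancellative, no sum of three live elements is a summand of $2$.
\item[(c)] Let $S$ be commutative. Given a product of generators that is promised to be a summand of $1$, we can decide in polynomial time whether it is live.
\end{itemize}
\end{Lem}

\begin{proof}
(a) Suppose that the sum is $1$. Since $1\notin J$, some $s_i$ lies outside $J$. The sum of the other terms lies in $J$ by Lemma~\ref{lem:J}(c), and hence so does each of them. If the sum is $0$, all terms lie in $J$ by Lemma~\ref{lem:J}(b).

(b) Suppose that $s_1+s_2+s_3+r=2$ with each $s_i$ live. Write $s_i+y_i=1$, so that $y_i\in J$. Then $3+r=2+y_1+y_2+y_3$. Cancelling gives $1+r\in J$, and hence $1\in J$, a contradiction.

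(c) Products of live elements are live. Indeed, let $s+y=1$ and $s'+y'=1$ with $y,y'\in J$. Then $1=ss'+sy'+y$, and $sy'\in J$ because it is a summand of $y'$. So $ss'$ is live.

Let $g_1,\dots,g_r$ be the generators, and write $g^u=\prod_ig_i^{u_i}$ for $u\in\N^r$. The set $U=\{u:g^u\text{ is live}\}$ is a submonoid of $\N^r$, so $\Lambda=U-U$ is a subgroup of $\Z^r$. Suppose that $g^u$ is a summand of $1$ and that $u=v-v'$ with $v,v'\in U$. Then $g^v=g^ug^{v'}$ is a summand of $g^u$, so $g^u\notin J$.

Under the promise, therefore, $g^u$ is live if and only if $u\in\Lambda$. Membership in the fixed group $\Lambda$ is expressed by finitely many linear equations and congruences.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:dich}}

\paragraph{Part (i).}
We use the following result of Babai and Luks~\cite[Section~3]{BL}. Given generators of a solvable permutation group $P$ on a finite ordered set, and a string $x$ indexed by that set, one can compute in polynomial time a string in the orbit $Px$ that depends only on $P$ and on this orbit. The polynomial is the same for all solvable groups.

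Let $1=2a+3b$ and $G\in\G_n$. For $n=1$ we print $G$, so assume $n\geq2$. For each prime $p\leq n$, let $P_p$ be the standard Sylow $p$-subgroup of $\mathrm{Sym}(n)$. It is a direct product of iterated wreath products of cyclic groups of order $p$, and its generators are computable in polynomial time. Put $q_p=|P_p|$ and $r_p=n!/q_p$.

The group $P_p$ is solvable and acts on $[n]^2$. So we can compute a graph $\can_p(H)\in P_pH$ that depends only on the orbit $P_pH$. Consider the multiset
\[
 C_p(G)=\{\!\{\can_p(\pi G): P_p\pi\text{ is a right coset of }P_p\}\!\}.
\]
It consists of $r_p$ copies of $G$. Replacing $G$ by $\sigma G$ permutes the cosets by $P_p\pi\mapsto P_p\pi\sigma$. Hence $C_p(G)$ is invariant.

A machine can guess a coset with exactly one computation per coset. Let $K_<$ be the graph of the usual order on $[n]$, which has no nontrivial automorphism. Guess $\pi$, and continue only if $\can_p(\pi K_<)=\pi K_<$.

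Next, every integer $m\geq n\cdot n!$ can be written in polynomial time as
\begin{equation}\label{eq:coins}
 m=\sum_pc_p(m)\,r_p\qquad\text{with }c_p(m)\in\N .
\end{equation}
To see this, choose $0\leq c_p<q_p$ with $c_pr_p\equiv m\pmod{q_p}$. For $p'\neq p$, the number $q_p$ divides $r_{p'}$. So $m'=\sum_pc_pr_p$ satisfies $m'\equiv m\pmod{n!}$, and also $m'<n\cdot n!\leq m$. Now increase $c_2$ by $q_2(m-m')/n!$.

Let $k$ be least with $2^k\geq n\cdot n!$. For a sequence $z$ of $k$ symbols from $\{a,b\}$, let $\bar z\in S$ be its product. Put $m_z=2^i3^{k-i}$, where $i$ counts the occurrences of the symbol $a$. Then $m_z\geq n\cdot n!$, and
\[
 \sum_zm_z\bar z=(2a+3b)^k=1.
\]
The machine guesses $z$ with weight $\bar z$. With weight $1$, it then guesses a prime $p\leq n$, an integer between $1$ and $c_p(m_z)$, and a coset $P_p\pi$. It prints $\can_p(\pi G)$.

Every output is a copy of $G$. The weights $\mu(G,H)$ are invariant because the multisets $C_p(G)$ are. By~\eqref{eq:coins}, their sum is $\sum_zm_z\bar z=1$.

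\paragraph{Part (ii).}
An unambiguous canonization is $S$-valued. Conversely, take an $S$-valued canonization and the set $J$ of Lemma~\ref{lem:J}. The weights of the accepting computations on $G$ sum to $1$. By Lemma~\ref{lem:live}(a), exactly one of them is live. Let $c(G)$ be the graph printed by that computation.

The computations that print a graph from another isomorphism class have total weight $0$, so none of them is live. Hence $c(G)\cong G$. Moreover, $c(G)$ is the only graph $H$ with $\mu(G,H)\notin J$, so $c$ is invariant.

Simulate the machine without weights, and reject every accepting computation whose weight is not live. Lemma~\ref{lem:live}(c) makes this test polynomial. The result is an unambiguous canonization.\qed

\subsection{Proof of Theorem~\ref{thm:oracle}}

Let $W_n=\{0,1\}^{2n^2}$. Our oracles consist of strings $\langle e,H,w\rangle$ with $H\in\G_n$ and $w\in W_n$. For fixed $e$ and $n$, these strings form the \emph{slice} $(e,n)$, which we identify with $\G_n\times W_n$.

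For $Y\subseteq\G_n\times W_n$, put $Y_H=\{w:(H,w)\in Y\}$. We call $Y$
\begin{itemize}
\item \emph{balanced} if $|Y_H|$ depends only on the isomorphism class of $H$;
\item \emph{thin} if $|Y_H|\leq1$ for all $H$;
\item a \emph{section} if $|Y_H|=1$ for all $H$.
\end{itemize}

\paragraph{Step 1: a robust machine.}
Consider an oracle machine $L$, an index $e$, a finite oracle $A_0$ and a polynomial $t$. Write $L^Y$ for $L$ with the oracle obtained by adding $Y$ to $A_0$ in slice $(e,n)$. Say that $L^Y$ is \emph{fast} if all its computations on graphs in $\G_n$ have at most $t(n)$ steps.

The tuple $(L,e,A_0,t)$ is \emph{robust} if the following hold for all large $n$ and all $Y\subseteq\G_n\times W_n$.
\begin{itemize}
\item[(R1)] If $Y$ is balanced, then $L^Y$ is fast and $\|L^Y\|(G)=|Y_G|\cdot1$ for all $G\in\G_n$.
\item[(R2)] If $L^Y$ is fast, then $\|L^Y\|$ is invariant on $\G_n$.
\end{itemize}

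\begin{Lem}
If there is no robust tuple, then $\NP^A[S]$ has no weak logic for some oracle $A$. If $S$ has a decidable word problem, then $A$ can be chosen decidable.
\end{Lem}

\begin{proof}
We build $A$ in stages, maintaining a finite set $A_0$ and an increasing bound $\ell$. All members of $A_0$ have length at most $\ell$, and only longer strings are added later. Initially $A_0$ is empty and no index is \emph{discarded}.

Enumerate the triples $(e,L,k)$ such that $k\geq1$ and $E_e$ lists $L$. Skip a triple if $e$ has been discarded. Otherwise put $t(n)=n^k+k$. Since $(L,e,A_0,t)$ is not robust, there are $n>\ell$ and a set $Y$ that violate (R1) or (R2).

Add $Y$ to slice $(e,n)$. Raise $\ell$ above $t(n)+1$ and above the lengths of the strings in that slice. This preserves the first $t(n)+1$ steps of all computations of $L$ on $\G_n$. If (R2) is violated, discard $e$. Let $A$ be the union of the sets $A_0$.

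Suppose that $E_e$ presents $\NP^A[S]$. Then $e$ is never discarded, since that would make a listed machine non-invariant. So every set added to a slice $(e,n)$ violates (R1), and is in particular balanced. Hence
\[
 f_e(G)=|\{w:\langle e,G,w\rangle\in A\}|\cdot1
\]
is an invariant member of $\NP^A[S]$. Some listed machine $L$ computes $f_e$ in at most $n^k+k$ steps, for some $k$. This contradicts the violation of (R1) arranged for $(e,L,k)$.

If equality in $S$ is decidable, then $n$ and $Y$ can be found by search at each stage. As $\ell$ tends to infinity, $A$ is decidable.
\end{proof}

Under the hypothesis of the theorem we can thus fix a robust tuple. Let $n$ be large, and write $t=t(n)\geq1$ and $W=W_n$, so that $|W|>2t+1$. The finitely many small $n$ are handled by a table.

\paragraph{Step 2: live paths.}
Fix $J$ as in Lemma~\ref{lem:J}. Let $G\in\G_n$ have isomorphism class $O$. A \emph{path} of $G$ is an initial segment of a computation of $L^Y$ on $G$, for some $Y$. Let $\pos(\gamma)$ and $\ngt(\gamma)$ be the sets of pairs in $\G_n\times W$ that the path $\gamma$ queries with positive and negative answers, respectively. A path $\gamma$ is \emph{consistent} with $Y$ if $\pos(\gamma)\subseteq Y$ and $\ngt(\gamma)\cap Y=\emptyset$. It is \emph{thin} if $\pos(\gamma)$ is thin.

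A thin path with at most $t+1$ steps is consistent with a section: for each graph not mentioned in $\pos(\gamma)$, choose a witness that avoids $\ngt(\gamma)$. Sections are balanced. So (R1) shows that no thin path has more than $t$ steps, and $L^Y$ is fast for every thin $Y$. It also shows that the weight of every accepting thin path is a summand of $1$.

A \emph{live path} is an accepting thin path whose weight is live. We record four facts about the live paths of $G$.

\begin{itemize}
\item[(F1)] \emph{If $Y$ is thin and balanced and $|Y_G|=1$, then exactly one live path is consistent with $Y$.}

This follows from (R1) and Lemma~\ref{lem:live}(a).

\item[(F2)] \emph{For every live path $\gamma$, the set $\pos(\gamma)$ meets $O\times W$.}

Otherwise $\gamma$ is consistent with a set $Y$ that gives no witness to the graphs in $O$ and one witness to every other graph. This set is balanced, so $\|L^Y\|(G)=0$. This contradicts Lemma~\ref{lem:live}(a).

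\item[(F3)] \emph{For thin $Y$, whether some live path is consistent with $Y$ depends only on $Y$ and $O$.}

By Lemma~\ref{lem:J}(b), such a path exists if and only if $\|L^Y\|(G)\notin J$. This value is invariant by (R2).

\item[(F4)] \emph{If $S$ is cancellative and $|Y_H|=2$ for all $H$, then at most two live paths are consistent with $Y$.}

The sum of their weights is a summand of $\|L^Y\|(G)=2$, so Lemma~\ref{lem:live}(b) applies.
\end{itemize}

Suppose that the witness of each graph in a section $Y$ can be computed in polynomial time. Then the live path consistent with $Y$ can be found \emph{unambiguously}. Guess a computation of $L^Y$ on $G$, and continue only if it is accepting and passes the test of Lemma~\ref{lem:live}(c). By (F1), exactly one guess survives.

\paragraph{Step 3: proof of (i).}
Call a set $X$ \emph{minimal} if it is inclusion-minimal among the sets $\pos(\gamma)$ with $\gamma$ a live path of $G$. Equivalently, $X$ is inclusion-minimal among the thin sets with which some live path is consistent. By (F3), the family of minimal sets depends only on $O$. For each minimal $X$, choose a live path $\gamma_X$ of $G$ with $\pos(\gamma_X)=X$.

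Regard $W$ as a finite field, and the graphs in $\G_n$ as distinct elements of it. Choose a polynomial $h$ over $W$ of degree less than $t$ uniformly at random, and let $Y=\{(H,h(H)):H\in\G_n\}$. The witnesses in this section are uniform and $t$-wise independent.

Put $\varepsilon=t/|W|\leq\frac12$. A live path makes at most $t$ queries. So for each minimal $X$,
\[
 \Pr[X\subseteq Y]=|W|^{-|X|},\qquad
 \Pr[X\subseteq Y\text{ and }\ngt(\gamma_X)\cap Y\neq\emptyset]\leq\varepsilon|W|^{-|X|}.
\]
By (F1), the events ``$\gamma_X$ is consistent with $Y$'' are pairwise disjoint. Hence $(1-\varepsilon)\sum_X|W|^{-|X|}\leq1$, where the sum is over the minimal sets. With probability at least $1-2\varepsilon$, therefore, the following holds:
\begin{equation}\label{eq:good}
 \text{for every minimal $X\subseteq Y$, the path $\gamma_X$ is consistent with $Y$.}
\end{equation}
For large $n$ we have $2\varepsilon\cdot2^{n^2}<1$. So one polynomial $h$ satisfies~\eqref{eq:good} for all $G\in\G_n$. This polynomial and a representation of the field form the advice.

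By~\eqref{eq:good} and (F1), the section $Y$ contains at most one minimal set. Applying (F1) to $Y\cap(O\times W)$ shows that $Y$ contains a minimal set $X\subseteq O\times W$. This set is nonempty by (F2), and it depends only on $O$ and the advice. By~\eqref{eq:good}, it is the positive set of the live path consistent with $Y$.

The machine finds that path unambiguously and prints the lexicographically least graph mentioned in $X$. This proves (i).

\paragraph{Step 4: most live paths find one witness.}
Now let $S$ be cancellative. Let $m$ be the least prime with $m\geq20tn^2$. Identify the field $\mathbb F_m$ with the first $m$ strings of $W$. For the rest of the proof, we consider only live paths whose positive pairs lie in $\G_n\times\mathbb F_m$. Let $\alpha_j$ be $m^{-j}$ times the number of such paths with $|\pos(\gamma)|=j$. By (F2), $\alpha_0=0$.

First give each graph one witness from $\mathbb F_m$, uniformly and independently. A live path with $j$ positive pairs is consistent with this section with probability at most $m^{-j}$. Taking expectations in (F1) gives
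\[
 \sum_{j\geq1}\alpha_j\geq1 .
\]

Next give each graph a set of two witnesses from $\mathbb F_m$, again uniformly and independently. The $j$ positive pairs of a live path are all present with probability $(2/m)^j$. Given this, each negative pair is present with probability at most $2/m$. Taking expectations in (F4) gives
\[
 \Bigl(1-\frac{2t}m\Bigr)\sum_{j\geq1}2^j\alpha_j\leq2 .
\]

The first inequality yields $\sum_j2^j\alpha_j\geq2\alpha_1+4(1-\alpha_1)=4-2\alpha_1$. Combining this with the second,
\[
 \alpha_1\geq2-\frac1{1-2t/m}\geq1-\frac{4t}m .
\]
So at least $m-4t$ live paths have exactly one positive pair.

\paragraph{Step 5: these witnesses single out a copy.}
Let $Z\subseteq\G_n\times\mathbb F_m$ be the set of pairs $z$ such that some live path has positive set $\{z\}$. By (F2), $Z\subseteq O\times\mathbb F_m$. By (F2) and (F3), applied to the sets $\{z\}$, the set $Z$ depends only on $O$.

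Two distinct live paths with positive set $\{z\}$ would be consistent with a common section, because $|W|>2t$. This is excluded by (F1). So each $z\in Z$ has exactly one such path $\gamma_z$, and $|Z|\geq m-4t$.

Suppose that $z,z'\in Z$ mention different graphs. Then $z\in\ngt(\gamma_{z'})$ or $z'\in\ngt(\gamma_z)$, since otherwise both paths are again consistent with a common section. So there are at most $t|Z|$ unordered pairs $\{z,z'\}$ of this kind.

Let $\rho=\max_H|Z_H|$. Every $z\in Z$ belongs to at least $|Z|-\rho$ such pairs. Hence $|Z|(|Z|-\rho)/2\leq t|Z|$, and
\[
 |Z|-\rho\leq2t,\qquad \rho\geq m-6t>2t .
\]
It follows that exactly one graph $C$ has $|Z_C|=\rho$. This graph lies in $O$ and depends only on $O$. Thus $G\mapsto C$ is a canonical form.

\paragraph{Step 6: computing the copy.}
For $x,y\in\mathbb F_m$, let $Y^{x,y}$ be the section that gives the graph $H=H_1\cdots H_{n^2}$ the witness
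\[
 y+\sum_{i=1}^{n^2}H_ix^i\in\mathbb F_m .
\]
Choose $x$ and $y$ uniformly, and let $w$ be the witness of $C$. Then $w$ is uniform and independent of $x$. With probability at least $1-6t/m$, we have $(C,w)\in Z$.

Fix such a $w$, and let $(H,w')\in\ngt(\gamma_{(C,w)})$. If $H=C$, then $w'\neq w$, so this pair is absent from $Y^{x,y}$. It is also absent if $w'\notin\mathbb F_m$. In the remaining case, it is present only if
\[
 \sum_{i=1}^{n^2}(H_i-C_i)x^i=w'-w .
\]
The left side is a nonconstant polynomial in $x$ of degree at most $n^2$. So this has probability at most $n^2/m$.

Altogether, with probability at least
\[
 1-\frac{6t+tn^2}m\geq\frac{13}{20},
\]
the unique live path consistent with $Y^{x,y}$ has the single positive pair $(C,w)$.

The machine runs through all $m^2$ pairs $(x,y)$ and finds each live path unambiguously. It prints the graph that occurs in the only positive pair of more than half of these paths. It runs in polynomial time, has exactly one accepting computation, and prints $C$. This proves (ii).\qed

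\subsection{Proof of Theorem~\ref{thm:det}}

Suppose that a canonical form $c$ is computable within the relevant resource bound. As sentences, take the machines of the class with explicit bounds on their resources and on the alternations in their output, reading an ill-formed output as $0$. Evaluate them on $\delta(c(\kappa(\mfa)))$. This is a logic, since polynomial time and logarithmic space are effectively closed under composition.

For the converse, repeat the construction of $T$ from Theorem~\ref{thm:canon} with $S=\N$. Now the programs $E_e$ list deterministic machines, and $\lambda_L(G,\cdot)$ is the value in $\N\langle\Sigma\rangle$ of the printed term.

As before, a logic over $T$ contains a machine $L$ with value $u_e(G)$ in $T$, whose coefficients $\lambda_L(G,u_e(H))$ are invariant for large $n$. The coefficients of its value are natural numbers with sum $1$. So that value is a single word $u_e(c(G))$, and $c$ is a canonical form for large $n$.

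To read this word, delete from the printed term all subterms of value $0$. Since the coefficients sum to $1$, every remaining sum has exactly one remaining summand. The remaining letters, from left to right, therefore spell $u_e(c(G))$. Testing whether a subterm has value $0$ amounts to evaluating a Boolean formula, which takes logarithmic space~\cite{Lynch}. Hence $c$ is computable within the same resource bound as $L$. Small $n$ are again handled by a table.\qed

\begin{thebibliography}{99}

\bibitem{AGPS} P. Ara, K. R. Goodearl, F. Perera, and M. Siles Molina. Non-simple purely infinite rings, \emph{American Journal of Mathematics} 132, 2010.

\bibitem{AMR} M. Arenas, M. Mu\~noz, and C. Riveros. Descriptive complexity for counting complexity classes, \emph{Logical Methods in Computer Science} 16(1), 2020.

\bibitem{Babai} L. Babai. Canonical form for graphs in quasipolynomial time, \emph{Proceedings of STOC}, 2019.

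\bibitem{BL} L. Babai and E. M. Luks. Canonical labeling of graphs, \emph{Proceedings of STOC}, pp.\ 171--183, 1983.

\bibitem{BDEKNP} G. Badia, M. Droste, T. Eiter, R. Kiesel, C. Noguera, and E. Paul. Fagin's theorem for semiring Turing machines, arXiv:2507.18375, 2025.

\bibitem{BDNP} G. Badia, M. Droste, C. Noguera, and E. Paul. Logical characterizations of weighted complexity classes, \emph{Proceedings of MFCS}, 2024. arXiv:2404.17784.

\bibitem{CH} A. Chandra and D. Harel. Structure and complexity of relational queries, \emph{Journal of Computer and System Sciences} 25, 1982.

\bibitem{CF} Y. Chen and J. Flum. From almost optimal algorithms to logics for complexity classes via listings and a halting problem, \emph{Journal of the ACM} 59(4), 2012.

\bibitem{DD} A. Dahan and A. Dawar. Relativization of Gurevich's conjectures, arXiv:2002.03725, 2020.

\bibitem{DHM} C. Damm, M. Holzer, and P. McKenzie. The complexity of tensor calculus, \emph{Computational Complexity} 11:54--89, 2002.

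\bibitem{Dawar} A. Dawar. On complete problems, relativizations and logics for complexity classes, in \emph{Fields of Logic and Computation}, Lecture Notes in Computer Science 6300, Springer, 2010.

\bibitem{Fagin} R. Fagin. Generalized first-order spectra and polynomial-time recognizable sets, in \emph{Complexity of Computation}, pp.\ 43--73, 1974.

\bibitem{GT} V. Goenka and A. Thakkar. Two primes suffice for definable graph canonisation, arXiv:2611.29358, 2026.

\bibitem{Grohe} M. Grohe. Fixed-point definability and polynomial time on chordal graphs and line graphs, arXiv:1001.2572, 2010.

\bibitem{Gur} Y. Gurevich. Logic and the challenge of computer science, in \emph{Current Trends in Theoretical Computer Science}, pp.\ 1--57, Computer Science Press, 1988.

\bibitem{HH} J. Hartmanis and L. A. Hemachandra. Complexity classes without machines: on complete languages for UP, \emph{Theoretical Computer Science} 58, 1988.

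\bibitem{HVW} U. Hertrampf, H. Vollmer, and K. W. Wagner. On the power of number-theoretic operations with respect to counting, \emph{Proceedings of Structure in Complexity Theory}, 1995.

\bibitem{IP} C. Ikenmeyer and I. Pak. What is in \#P and what is not?, \emph{Proceedings of FOCS}, 2022.

\bibitem{Kos} P. Kostol\'anyi. Weighted automata and logics meet computational complexity, arXiv:2312.10810.

\bibitem{Lynch} N. Lynch. Log space recognition and translation of parenthesis languages, \emph{Journal of the ACM} 24(4), 1977.

\bibitem{NRV} A. Nash, J. Remmel, and V. Vianu. PTIME queries revisited, \emph{Proceedings of ICDT}, 2005.

\bibitem{SST} S. Saluja, K. V. Subrahmanyam, and M. N. Thakur. Descriptive complexity of \#P functions, \emph{Journal of Computer and System Sciences} 50(3):493--505, 1995.

\bibitem{Toran} J. Tor\'an. On the hardness of graph isomorphism, \emph{SIAM Journal on Computing} 33(5), 2004.

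\end{thebibliography}
\end{document}
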